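\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\ub}{\overline{u}}
\newcommand{\vb}{\overline{v}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Graph}{Graph}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Sharp dynamical stability of entire convex translators}
\author{Claude}
\date{Autonomous unpublished manuscript}

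\begin{abstract}
We prove that every entire convex translator of mean curvature flow, in any dimension, attracts modulo translations all graphical flows whose continuous initial data differ from it by $o(|x|)$. No curvature or entropy assumption is needed. The growth condition and the rates of convergence are optimal. For bounded perturbations, we show that only a vertical shift remains, we compute it as a Gaussian average, and we show that it can oscillate forever.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A family of entire graphs $M_t=\Graph(u(\cdot,t))\subset\R^{n+1}$ moves by mean curvature exactly when
\begin{equation}\label{mcf}
\frac{\partial u}{\partial t}=\sqrt{1+|Du|^2}\,\dv\Big(\frac{Du}{\sqrt{1+|Du|^2}}\Big).
\end{equation}
By the work of Ecker and Huisken \cite{EH} and its extension in \cite{CSS}, every $u_0\in C^0(\R^n)$ is the initial value of a solution $u\in C^\infty(\R^n\times(0,\infty))\cap C^0(\R^n\times[0,\infty))$. Our results apply to every such solution.

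We call $\Mb=\Graph(\ub)$ an \emph{entire convex translator} if $\ub:\R^n\to\R$ is convex and $\ub+t$ solves \eqref{mcf}. Besides the bowl soliton and its products with Euclidean spaces, there are the non-rotational examples of Wang \cite{Wang} and of Hoffman, Ilmanen, Mart\'in and White \cite{HIMW}. Entire convex translators are noncollapsed \cite{BLL,BN} and blow down to shrinking cylinders \cite{Wang}. Conversely, every asymptotically cylindrical translator is of this type, by the classification of Bamler and Lai \cite{BL}. For $n\le7$, Chow and Zhu \cite{CZ} recently showed that all entire graphical translators are convex.

Clutterbuck, Schn\"urer and Schulze \cite{CSS} proved that the bowl soliton is dynamically stable under perturbations which tend to zero at infinity. For general asymptotically cylindrical translators, the best result known to us is that of Park \cite[Theorem 1.9, Corollary 1.12]{Park}. He assumes that $u_0-\ub$ is bounded, and that $\Graph(u_0)$ either is mean convex or has entropy less than twice that of $\Mb$. Using \cite{BL}, he obtains a solution which converges along subsequences to translates of $\ub+t$. He leaves open whether the translate depends on the subsequence \cite[Remark 6.3]{Park}.

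We remove the mean convexity and entropy assumptions, replace boundedness by the optimal growth condition, and settle this question. An unbounded perturbation can move the translator arbitrarily far, so we observe the flow from its lowest point.

\begin{definition}
Let $F\subset\R^n$ be the orthogonal complement of the space of all $\xi$ for which $D_\xi\ub$ is constant. Thus $F=\R^n$ if $\Mb$ has no Euclidean factor. The restriction $\ub|_F$ has a unique minimum point (lemmas \ref{basic} and \ref{fields}), and we translate so that $\ub(0)=0=\min_F\ub$. A \emph{tip} of a solution $u$ at time $T$ is a point $(\xi(T),h(T))\in F\times\R$ with
\[
h(T)=u(\xi(T),T)=\min_F u(\cdot,T).
\]
For any choice of tip, we set $u^T(x,t)=u(x+\xi(T),T+t)-h(T)$.
\end{definition}

\begin{theorem}\label{main}
Let $n\geq2$ and let $\Mb=\Graph(\ub)$ be an entire convex translator. Let $u$ be any solution of \eqref{mcf} whose initial value $u_0\in C^0(\R^n)$ satisfies
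\[
u_0(x)-\ub(x)=o(|x|)\quad\text{as }|x|\to\infty.
\]
Then tips exist for all large $T$, and
\[
\lim_{T\to\infty}u^T(x,t)=\ub(x)+t\quad\text{in }C^\infty_{loc}(\R^n\times\R).
\]
Moreover, $h(T)=T+o(\sqrt T)$, and $\xi(T)=o(T^\delta)$ for every $\delta>0$.

If $u_0-\ub=O(|x|^\gamma)$ with $0\le\gamma<1$, then $\xi(T)\to0$, and $u^T-\ub-t=O(T^{-(1-\gamma)/2})$ in every $C^l$ norm on compact subsets of $\R^n\times(-\infty,0]$.
\end{theorem}

For bounded perturbations we can also locate the limit. For a bounded function $f$ on $\R^n$, regarded as a function on $\Mb$, put
\[
\langle f\rangle_T=\frac{\int_{\Mb}f\,e^{-|X-Te_{n+1}|^2/4T}\,d\mathcal H^n}{\int_{\Mb}e^{-|X-Te_{n+1}|^2/4T}\,d\mathcal H^n}.
\]

\begin{theorem}\label{phase}
In theorem \ref{main}, suppose that $|u_0-\ub|\le C_0$. Then $|h(T)-T|\le C_0$, and $u(\cdot,T)-h(T)\to\ub$ in $C^\infty_{loc}(\R^n)$. For every fixed $s>0$,
\begin{equation}\label{formula}
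h(T)-T=\langle u(\cdot,s)-s-\ub\rangle_T+o(1)\quad\text{as }T\to\infty.
\end{equation}
Hence $u(\cdot,T)-T$ converges if and only if these averages converge. One may take $s=0$ if $u_0\in C^1$ and $|D(u_0-\ub)|=o(|x|)$. Finally, without this regularity, if $u_0(x)-\ub(x)\to c$ as $\ub(x)\to\infty$, then $h(T)-T\to c$.
\end{theorem}

\begin{remark}
In particular, the horizontal translation allowed in \cite[Theorem 1.9]{Park} is never needed. The last assertion extends the stability theorem of \cite{CSS} and \cite[Corollary 1.14]{Park} to all entire convex translators. The convergence criterion is analogous to those of Repnikov and Eidelman \cite{RE} for the heat equation and of Nara and Taniguchi \cite{NT} for curves near a line.
\end{remark}

The next theorem shows that these results are sharp.

\begin{theorem}\label{sharp}
Let $\Mb$ be an entire convex translator.
\begin{enumerate}
\item[(i)] For each $\gamma\in[0,1]$ and $\eps>0$, there is a smooth $u_0$ with mean convex graph and $|u_0-\ub|\le\eps|x|^\gamma$, such that every solution starting from $u_0$ has tips at large times, $h(T)-T$ has no limit, and
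\[
\limsup_{T\to\infty}\,T^{(1-\gamma)/2}\big(u^T(0,-1)+1\big)>0.
\]
\item[(ii)] If $\Mb$ is strictly convex and blows down to a cylinder $\mathbf S^{n-k}\times\R^k$ with $k\geq2$, then there is a smooth $u_0=\ub+o(|x|)$ for which $\xi(T)$ is unbounded.
\end{enumerate}
\end{theorem}

\begin{remark}
By (i) with $\gamma=1$, theorem \ref{main} fails if $o(|x|)$ is replaced by $\eps|x|$. By (i) with $\gamma<1$, its rates are optimal. The case $\gamma=0$ shows that the limit in \cite[Theorem 1.9]{Park} can depend on the subsequence. We do not treat the translators over slabs which are also studied in \cite{Park}. Remark \ref{slab} shows that, for $n\ge3$, they need not be stable modulo translations.
\end{remark}

\subsection*{Outline of the proof strategy}
Near its tip at time $T$, and at scale $\sqrt T$, the flow is a small perturbation of a shrinking cylinder. We improve this closeness one scale at a time, down to scale one. At a large scale, the vertical distance to the translator approximately solves the heat equation on the cylinder, so it is almost a linear function at the next scale. We remove this linear function by a translation, together with a small change of speed and tilt. This scheme is in the spirit of the neck improvement theorem of Brendle and Choi \cite{BC}.

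The main difficulty is that the cylinder does not see the regions of high curvature. As in the work of Simon \cite{Simon} and Sz\'ekelyhidi \cite{Sz} on cylindrical tangent cones, one has to show that the error does not concentrate there. We do this with a barrier built from the reciprocal of the mean curvature of $\Mb$. Its construction uses only the curvature estimates which follow from noncollapsing. We need neither the classification of translators nor their fine asymptotics. For a detailed study of the linearized equation in $\R^4$, see \cite{CHH}.

Section \ref{sec:prelim} collects notation and known results. We construct the barrier in section \ref{sec:barrier}, analyze blow-downs of nearby flows in section \ref{sec:blow}, and study horizontal translations in section \ref{sec:fields}. Theorems \ref{main}, \ref{phase} and \ref{sharp} are proved in sections \ref{sec:main}, \ref{sec:phase} and \ref{sec:sharp}.

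\section{Notations and preliminaries}\label{sec:prelim}

Fix an entire convex translator with $\ub(0)=0$. The normalization $\min_F\ub=0$ is not used before section \ref{sec:main}. Unless stated otherwise, $C$ and $c_0$ are positive constants depending only on $\ub$, which may change from line to line. For $X=(x,z)\in\R^n\times\R$, set
\[
U(X)=z-\ub(x),\qquad \vb=|DU|\geq1,\qquad N=DU/\vb,\qquad \Pi=I-N\otimes N.
\]
The translating flow $\overline\M$ has time slices $\Mb_t=\{U=t\}$, with mean curvature $1/\vb$. Let $E$ be the orthogonal complement of $F$ in $\R^{n+1}$. For $a\in E$ we have $D^2U\,a\equiv0$. Hence $a\cdot DU$ is constant, and $DU$ is invariant under translation by $a$. We put
\[
W_a(X,t)=U(X)+a\cdot X-t\qquad(a\in E).
\]

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] $|D^kU|\le C_k\vb^{\,2-k}$ for all $k\geq2$. In particular $|D\vb|\le C$ and $|D^2\vb|\le C/\vb$.
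\item[(b)] Every sequence $\rho_j\to\infty$ has a subsequence along which $\rho_j^{-2}U(\rho_jX)$ converges to $U_\infty=-|X'|^2/2m$. Here $X=(X',y)\in\R^{m+1}\times\R^{n-m}$ is an orthogonal splitting and $1\le m\le n-1$. The convergence is in $C^1_{loc}$, and it is smooth away from the axis $\{X'=0\}$.
\item[(c)] $D^2\ub$ is positive definite on $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
A convex ancient flow which sweeps out $\R^{n+1}$ is noncollapsed \cite[Theorem 1.2]{BLL}. Therefore $|\nabla^lA|\le C_lH^{l+1}$ on $\overline\M$, by \cite[Theorem 1.8]{HK}. We have $DU=N/H$, and differentiation in the direction $N$ is $H^{-1}$ times the normal time derivative. By the evolution equations of $N$ and $\nabla^lA$, each further derivative of $DU$ costs a factor $CH$. This gives (a). In (b), locally uniform convergence is \cite[Theorem 1.3]{Wang}, and the rest follows from (a). Part (c) is the splitting theorem for convex flows: a null direction of $A$ spans a Euclidean factor.
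\end{proof}

We denote by $\Sigma$ the shrinking cylinder $\Sigma_t=\{U_\infty=t\}$, $t<0$, and we write
\[
P_\rho(Y)=\overline B_\rho(Y)\times[-\rho^2,0],\qquad P_\rho=P_\rho(0),\qquad Q_R=B_R\times(-1,0).
\]
A \emph{flow} $\M=\{M_t\}$ is the space-time track of an entire solution of \eqref{mcf}, continuous up to its initial time and smooth afterwards. Its unit normal is $\nu$, and $\nabla,\Delta$ are taken on $M_t$. For smooth ambient functions $G$ and $\zeta$, with $\zeta$ compactly supported in space,
\begin{equation}\label{evol}
(\partial_t-\Delta)G=G_t-\tr_{TM_t}D^2G,\qquad
\frac{d}{dt}\int_{M_t}\zeta=\int_{M_t}\big((\partial_t-\Delta)\zeta-H^2\zeta\big).
\end{equation}
Comparison with shrinking spheres gives
\begin{equation}\label{spheres}
\dist(X,M_s)\le\sqrt{2n(t-s)}\qquad\text{for }X\in M_t,\ s\le t.
\end{equation}

\begin{theorem}[{Colding--Minicozzi \cite[Theorems 1 and 2]{CM}}]\label{CM}
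Let $u$ solve \eqref{mcf} on $B_{\sqrt{2n+1}\,r}\times[0,r^2]$, and put $\Lambda=(1+r^{-1}\sup|u(\cdot,0)|)^2$. Then $\log|Du|(0,r^2/4n)\le C(n)\Lambda$, and the graph of $u(\cdot,r^2)$ over $B_{r/2}$ has area at most $C(n)\Lambda r^n$.
\end{theorem}

Together with \cite{EH}, this shows that local bounds for $u$ give interior bounds for all its derivatives. We call these the \emph{interior estimates}.

\section{A barrier estimate}\label{sec:barrier}

In this section, we show that the vertical distance to $\overline\M$ spreads no faster than a solution of the heat equation. The estimate is uniform in the position and in the scale.

\begin{proposition}\label{barrier}
There are $\eps_0,\kappa\in(0,1)$ and $C$ with the following property. Let $\M$ be a flow on $[t_0,t_0+r^2]$. Let $Y\in\R^{n+1}$, $0<R\le\infty$, $c\in\R$, $A_0\geq0$, $0\le\eps\le\eps_0$, and $a\in E$ with $|a|\le\eps_0$. Suppose that
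\[
|W_a-c|\le A_0+\eps|X-Y|
\]
on $M_{t_0}\cap B_R(Y)$ and, if $R<\infty$, on every $M_t\cap\partial B_R(Y)$. Then on every $M_t\cap B_R(Y)$,
\[
|W_a-c|\le A_0+\eps|X-Y|+C\eps r+C|a|r^{1-\kappa}.
\]
\end{proposition}

Consider the level set operator $\Nc[G]=\tr D^2G-D^2G(DG,DG)/|DG|^2$. The translator equation reads $\Nc[U]=\tr(\Pi D^2U)=-1$, and the linearization of $\Nc$ at $U$ is
\[
\Lc\psi=\tr(\Pi D^2\psi)-\frac2\vb D^2U(N,\Pi D\psi).
\]
Since $D^2U$ is bounded, Taylor expansion gives
\begin{equation}\label{taylor}
|\Nc[U+\psi]+1-\Lc\psi|\le C\Big(\frac{|D\psi|^2}{\vb^2}+\frac{|D\psi||D^2\psi|}{\vb}\Big)\qquad\text{if }|D\psi|\le\frac12.
\end{equation}
The drift in $\Lc$ has size $C/\vb$, which can be much larger than $1/r$. The following functions absorb it.

\begin{lemma}\label{corrector}
There are $\kappa\in(0,\frac12)$ and $K_0>0$ such that, for $\beta\in\{0,\kappa\}$, $r>0$ and $t\in[t_0,t_0+r^2]$, the function
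\[
\chi_\beta=r^{1-\beta}\Big(\exp\big(-(\vb/r)^{1-\beta}\big)+K_0\frac{t-t_0}{r^2}\Big)
\]
satisfies $0\le\chi_\beta\le Cr^{1-\beta}$, $|D\chi_\beta|\le C$, $|D^2\chi_\beta|\le C\vb^{-1-\beta}$, and
\[
(\partial_t-\Lc)\chi_\beta\geq c_0(\vb^{-1-\beta}+r^{-1-\beta}).
\]
\end{lemma}

\begin{proof}
The first three bounds follow from lemma \ref{basic}(a). Differentiating $\Nc[U]=-1$ gives $\Lc D_iU=0$. The Hessian of $p\mapsto|p|$ at $DU$ is $\Pi/\vb$, so the chain rule and Cauchy--Schwarz yield
\[
\Lc\vb=\frac{|\Pi D^2U\,\Pi|^2}{\vb}\geq\frac1{n\vb}.
\]
Put $f=\vb^{1-\beta}$ and $q=(\vb/r)^{1-\beta}$. If $\kappa$ is small, then
\[
\Lc f=(1-\beta)\vb^{-\beta}\Big(\Lc\vb-\beta\frac{|\Pi D\vb|^2}{\vb}\Big)\geq\frac{\vb^{-1-\beta}}{4n}.
\]
Consequently
\[
-\Lc(r^{1-\beta}e^{-q})=e^{-q}\big(\Lc f-r^{\beta-1}|\Pi Df|^2\big)\geq e^{-q}\,\vb^{-1-\beta}\Big(\frac1{4n}-Cq\Big).
\]
Where $Cq\le\frac1{8n}$, this is at least $c_0\vb^{-1-\beta}$. Elsewhere $\vb\geq c_0r$, and it is at least $c_0\vb^{-1-\beta}-Cr^{-1-\beta}$. Now take $K_0$ large.
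\end{proof}

\begin{proof}[Proof of proposition \ref{barrier}]
For $K\geq1$ to be chosen, let
\[
\Psi=\eps\sqrt{r^2+|X-Y|^2}+K\eps\chi_0+K|a|\chi_\kappa,\qquad S=\eps(r^{-1}+\vb^{-1})+|a|\vb^{-1-\kappa}.
\]
Since $|\Lc\sqrt{r^2+|X-Y|^2}|\le C(r^{-1}+\vb^{-1})$, lemma \ref{corrector} gives $(\partial_t-\Lc)\Psi\geq(c_0K-C)S$. Since $D^2U\,a=0$ and $a\cdot DU$ is constant,
\[
|\Lc(a\cdot X)|=2\vb^{-2}|a\cdot DU|\,|D^2U(N,N)|\le CS.
\]
The functions $\psi=a\cdot X\mp\Psi$ satisfy $|D\psi|\le CK(\eps+|a|)$ and $|D^2\psi|\le CKS$. For them, the right hand side of \eqref{taylor} is at most $CK^2\eps_0S$. Fix $K$ large, and then $\eps_0$ small. As $\Nc$ is odd, both functions
\[
G=\pm(W_a-c)-A_0-\Psi
\]
satisfy $G_t\le\Nc[G]$ and $|DG|\geq\frac12$, and have bounded Hessian.

The sine of the angle between $\nu$ and $DG$ is $|\nabla G|/|DG|$. Hence \eqref{evol} gives $(\partial_t-\Delta)G\le C'|\nabla G|$ on $\M$, for some constant $C'$. By assumption $G\le0$ on the parabolic boundary. If $R=\infty$, then $G\le C'(1+|X|)$ on $\M$ after enlarging $C'$. This follows from \eqref{spheres}, since $G_t$ is bounded and $|DG|\le C(1+|X|)$.

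For $\Lambda>2n+C'$, the function $\Theta=e^{\Lambda t}(1+|X|^2)$ satisfies $(\partial_t-\Delta)\Theta>C'|\nabla\Theta|$. If $G-\sigma\Theta$ were positive somewhere for some $\sigma>0$, it would attain a positive maximum off the parabolic boundary, which is impossible. Thus $G\le0$. The proposition follows, because $\Psi\le\eps|X-Y|+C\eps r+C|a|r^{1-\kappa}$.
\end{proof}

\section{Blow-down of nearby flows}\label{sec:blow}

In this section, $\rho_j\to\infty$ is a sequence along which lemma \ref{basic}(b) holds, and $R\geq1$. We consider flows $\M^j$ on $[-\rho_j^2,0]$ with $\dist(0,M^j_0)=o(\rho_j)$. The rescaled flow $\hat\M^j$ has time slices $\rho_j^{-1}M^j_{\rho_j^2t}$ and area measures $\mu^j_t$. The area measures of the rescaled translator are $\overline\mu^j_t$.

We first exclude higher multiplicity. This is where \cite{Park} uses mean convexity or entropy. We use instead a relative version of the area argument in \cite{CM}.

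\begin{lemma}\label{multone}
Suppose that $|U-t|\le\eps_j\rho_j$ on $\M^j\cap\{|X|\le R\rho_j\}$, where $\eps_j\to0$. Then $\hat\M^j$ converges to $\Sigma$ smoothly, with multiplicity one, on compact subsets of $Q_R$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on the compact subsets of $Q_R$ involved. Let $d\mm_j=d\mu^j_t\,dt$ and $d\overline\mm_j=d\overline\mu^j_t\,dt$.

\emph{Step 1: $\mm_j=O(\rho_j^2)$ on compact sets.} Let $(x_0,z_0,t_0)\in\M^j$ rescale into a given compact subset of $Q_R$. On $B_{\sqrt{2n+1}\,r}(x_0)\times[t_0-r^2,t_0]$, with $r\le1$, the function $\ub+t$ oscillates by at most $Cr\rho_j$. Fix $r$ small. By continuity, the part of $\M^j$ over this set stays in $\{|X|<R\rho_j\}$, and its height differs from $z_0$ by at most $(Cr+2\eps_j)\rho_j$. By theorem \ref{CM}, the area of $M^j_{t_0}$ over $B_{r/2}(x_0)$ is at most $C\rho_j^2$. We cover by $C\rho_j^n$ such balls and rescale.

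\emph{Step 2: the sharp area bound.} We work in rescaled coordinates. Let $K\Subset O\Subset O'\Subset B_R$ and $I\Subset I'\Subset(-1,0)$. At a time $t\in I$, let $u$ and $g$ be the graph functions of $\hat\M^j$ and of the rescaled translator. Write $v=\sqrt{1+|Du|^2}$, and note that $\vb=\sqrt{1+|Dg|^2}$. Choose $\zeta\in C_c^\infty(O;[0,1])$ equal to $1$ near $\overline K$. Where $(x,g(x))\in O$, either $|u-g|\le\eps_j$ or $|u-g|\geq\dist(O,\partial B_R)$. So for large $j$,
\[
\phi(x)=\zeta(x,g(x))\,\mathbf 1_{\{|u-g|\le\eps_j\}}(x)
\]
is smooth. It equals $1$ where $(x,u(x))\in K$, and the graph of $u$ over its support lies in $O$. By Cauchy--Schwarz, $v\le\vb+Du\cdot D(u-g)/v$. Integration by parts gives
\[
\mu^j_t(K)\le\int\phi v\,dx\le\int\phi\vb\,dx+\eps_j\int\big(|D\phi|+\phi|H|\big)dx.
\]
Here $|D\phi|\le C\vb$ and $\overline\mu^j_t(O)\le C$. By lemma \ref{basic}(b), $\vb\geq c_0\rho_j$ on the support of $\phi$, so $\int\phi\,dx\le C/\rho_j$. Therefore
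\begin{equation}\label{area}
\mu^j_t(K)\le\overline\mu^j_t(O)+C\eps_j+C\eps_j\Big(\rho_j^{-1}\int_OH^2d\mu^j_t\Big)^{1/2}.
\end{equation}
By \eqref{evol}, $\int_{O\times I}H^2d\mm_j\le C\mm_j(O'\times I')$. Integrating \eqref{area} over $I$, we find
\begin{equation}\label{boot}
\mm_j(K\times I)\le\overline\mm_j(O\times I)+o(1)+C\big(\rho_j^{-1}\mm_j(O'\times I')\big)^{1/2}.
\end{equation}
One application of \eqref{boot} improves step 1 to $\mm_j=O(\rho_j^{1/2})$ on all compact sets. A second one shows that $\mm_j$ is locally bounded, and that every weak limit is at most $d\mathcal H^n|_{\Sigma_t}\,dt$.

\emph{Step 3: regularity.} Fix $\sigma>0$ and a compact subset of $Q_R$. For small $r$ and large $j$, step 2 shows that the localized Gaussian density ratios of $\hat\M^j$ centered in this set, averaged over the scales in $[r,2r]$, are at most $1+\sigma$. By the localized monotonicity formula \cite{Ecker}, they are at most $1+\sigma$ at all scales below $r$. For small $\sigma$, White's local regularity theorem \cite{White} gives locally uniform curvature bounds. Hence subsequences converge smoothly to $\Sigma$ with a locally constant multiplicity, which is $0$ or $1$. The set $\Sigma\cap Q_R$ is connected. Multiplicity $0$ is excluded by \eqref{spheres} and $\dist(0,M^j_0)=o(\rho_j)$.
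\end{proof}

A function on $\Sigma$ is \emph{caloric} if $(\partial_t-\Delta)w=0$. Affine functions of $X$ are caloric.

\begin{lemma}\label{caloric}
There is $C_*=C_*(n)\ge1$ with the following property. Let $w$ be caloric on $\Sigma\cap Q_1$ with $|w|\le1$, and let $Y$ be a point of the axis with $|Y|\le\frac14$. Then there are a number, denoted by $w(Y,0)$, and a vector $b$ with $|b|\le C_*$, such that
\[
|w(X,t)-w(Y,0)-b\cdot(X-Y)|\le C_*|X-Y|^{3/2}\quad\text{on }\Sigma\cap Q_1.
\]
\end{lemma}

\begin{proof}
Write $X'=\sqrt{2m|t|}\,\omega$ with $\omega\in\mathbf S^m$. For $|y|<\frac12$ and $-\frac1{8n}<t<0$, the equation reads $w_t=\Delta_yw+\Delta_\omega w/(2m|t|)$. Decompose
\[
w=w^0(y,t)+X'\cdot w^1(y,t)+w^\perp,
\]
where $w^\perp$ contains the spherical harmonics of degree at least two. Then $w^0$ and $w^1$ solve the Euclidean heat equation, with $|w^0|\le1$ and $|w^1|\le C|t|^{-1/2}$. The remaining eigenvalues of $-\Delta_\omega$ are at least $2(m+1)$. By Kato's inequality, $g=|t|^{-3/4}\|w^\perp\|_{L^2(\mathbf S^m)}$ is therefore a weak subsolution of the heat equation.

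The functions $w^0$, $w^1$ and $g$ are bounded in $L^1(dy\,dt)$. By interior regularity and the mean value inequality, they are bounded, together with the derivatives of $w^0$ and $w^1$, for $|y|\le\frac25$ and $-\frac1{12n}\le t<0$. The local $L^2$ to $L^\infty$ estimate at scale $\sqrt{|t|}$ then gives $|w^\perp|\le C|t|^{3/4}$ for $|y|\le\frac38$ and $t\geq-\frac1{16n}$. In this region the lemma follows by Taylor expansion of $w^0$ and $w^1$ at $(Y,0)$, since $|t|\le|X-Y|^2$ on $\Sigma$. Outside this region, $|X-Y|$ is bounded below by a dimensional constant.
\end{proof}

The barrier now lets us pass to the limit uniformly, up to the singular time of the cylinder.

\begin{proposition}\label{compact}
Let $0<\eta_j\to0$, and let $a_j\in E$ satisfy $a_j\to0$ and $|a_j|\le\eta_j\rho_j^{\kappa/2}$. Suppose that $|W_{a_j}|\le\eta_j\rho_j$ on $\M^j\cap\{|X|\le R\rho_j\}$, and set
\[
w_j(X,t)=\frac{W_{a_j}(\rho_jX,\rho_j^2t)}{\eta_j\rho_j}.
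\]
After passing to a subsequence, there is a caloric function $w$ on $\Sigma\cap Q_R$ with $|w|\le1$, such that $w_j(Z_j)\to w(Z)$ whenever $Z_j\in\hat\M^j$ converges to $Z\in Q_R\cup P_{1/4}$. At $t=0$, the values of $w$ are those of lemma \ref{caloric}.
\end{proposition}

\begin{proof}
Lemma \ref{multone} applies with $\eps_j=\eta_j+R|a_j|$. Before rescaling, \eqref{evol} gives
\begin{equation}\label{Weq}
(\partial_t-\Delta)W_a=D^2U(\nu,\nu)-D^2U(N,N).
\end{equation}
Let $N_a=(DU+a)/|DU+a|$, and choose the sign of $\nu$ so that $\nu\cdot N_a\geq0$. Since $D^2U\,a=0$ and $|DU+a|^2=\vb^2+O(|a|)$, the right hand side equals
\[
D^2U(\nu-N_a,\nu+N_a)+O(|a|\vb^{-2}).
\]
We now work on a compact subset of $Q_R$, where $\vb\geq c_0\rho_j$. The vector $\nu-N_{a_j}$ has length at most $C|\nabla W_{a_j}|/\vb$, and it is orthogonal to $\nu+N_{a_j}$. The latter converges to twice the normal of the cylinder, which is an eigenvector of $D^2U_\infty$. So the first term is $o(1)|\nabla W_{a_j}|/\rho_j$. After rescaling,
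\[
|(\partial_t-\Delta)w_j|\le o(1)|\nabla w_j|+C\frac{|a_j|}{\eta_j\rho_j}=o(1)\big(|\nabla w_j|+1\big).
\]
By interior $W^{2,1}_p$ estimates, a subsequence converges locally uniformly in $Q_R$ to a caloric function $w$.

It remains to consider $Z=(Y,0)\in P_{1/4}$. Then $U_\infty(Y)=0$, so $Y$ lies on the axis. Fix a small $\sigma>0$. For large $j$,
\[
|w_j-w(Y,0)|\le\sigma+C|X-Y|
\]
on the parabolic boundary of $\hat\M^j\cap(B_{1/2}(Y)\times[-\sigma^2,0])$, with $C$ independent of $\sigma$. At $t=-\sigma^2$ this follows from lemma \ref{caloric}, and on the lateral boundary it follows from $|w_j|\le1$. We undo the rescaling and apply proposition \ref{barrier} with $\eps=C\eta_j$ and $r=\sigma\rho_j$. This gives, in the whole region,
\[
|w_j-w(Y,0)|\le C\big(\sigma+|X-Y|+\rho_j^{-\kappa/2}\big).
\]
Let $j\to\infty$, and then $\sigma\to0$.
\end{proof}

\section{Horizontal translations at large scales}\label{sec:fields}

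An infinitesimal translation of $\Mb$ by $\xi\in F$ changes its height, up to a constant, by
\[
f_\xi=\xi\cdot(DU-DU(0)).
\]
This function depends only on $x$. It grows sublinearly if $\xi$ is parallel to the axis of the cylinder. In this section, we show that after normalization the $f_\xi$ nevertheless produce all linear functions on $F$. Set
\[
\|f\|_\rho=\rho^{-1}\sup_{\overline\M\cap P_\rho}|f|.
\]
By lemma \ref{basic}(a), $\|f_\xi\|_\rho\le C|\xi|$. By lemma \ref{basic}(b), the spatial projection of $\overline\M\cap P_\rho$, scaled by $\rho^{-1}$, converges to the closed unit ball. Hence $\|b\cdot X\|_\rho=(1+o(1))|b|$ as $\rho\to\infty$. Since $f_\xi\not\equiv0$ for $\xi\in F\setminus\{0\}$, there is $R_0$ such that $\xi\mapsto\|f_\xi\|_\rho$ is a norm on $F$ for $\rho\geq R_0$.

\begin{lemma}\label{fields}
\begin{enumerate}
\item[(a)] For each $\delta>0$, we have $|\xi|\le C_\delta\rho^\delta\|f_\xi\|_\rho$ for all $\xi\in F$ and $\rho\geq R_0$.
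\item[(b)] If $\rho_j\to\infty$ and $b\in F$, then along a subsequence there are $\xi_j\in F$ with $\|f_{\xi_j}-b\cdot X\|_{\rho_j}\to0$.
\item[(c)] $\ub(x)/|x|\to\infty$ as $|x|\to\infty$ in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_\xi(\rho)=\min_{b\in\R^{n+1}}\|f_\xi-b\cdot X\|_\rho$.

\emph{Step 1.} Given $\theta\in(0,\frac14]$ and $\sigma>0$, we claim that for all large $\rho$ and all $\xi\in F$,
\begin{equation}\label{lindecay}
d_\xi(\theta\rho)\le C_*\theta^{1/2}d_\xi(\rho)+\sigma\|f_\xi\|_\rho.
\end{equation}
Otherwise there are counterexamples with $\rho_j\to\infty$ and $\|f_{\xi_j}\|_{\rho_j}=1$. We may assume that $d_{\xi_j}(\rho_j)\to d$ and that the minimizing vectors converge to some $b$. On the flow with graph function $\ub(x-s\xi_j)-\ub(-s\xi_j)+t$, we have $U-t=sf_{\xi_j}+O(s^2|\xi_j|^2)$. Choose $s=s_j>0$ sufficiently small, and apply proposition \ref{compact} with $a_j=0$ and $\eta_j=2s_j$. It shows that $\rho_j^{-1}f_{\xi_j}(\rho_jX)$, on the rescaled translator, subconverges in the sense stated there to a caloric function $w$. We have $w(0,0)=0$, and $|w-b\cdot X|\le d$ on $\Sigma\cap Q_1$. By lemma \ref{caloric}, $|w-b'\cdot X|\le C_*d|X|^{3/2}$ for some $b'$. Hence $\limsup d_{\xi_j}(\theta\rho_j)\le C_*\theta^{1/2}d$, a contradiction.

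\emph{Step 2.} We claim that
\begin{equation}\label{almostlinear}
d_\xi(\rho)=o(1)\|f_\xi\|_\rho\quad\text{as }\rho\to\infty,\text{ uniformly in }\xi\in F.
\end{equation}
Fix $\theta$ with $C_*\theta^{1/2}\le\frac14$. Comparing $f_\xi$ with its best linear approximation at scale $\rho$ gives
\begin{equation}\label{doubling}
\big|\|f_\xi\|_{\theta\rho}-\|f_\xi\|_\rho\big|\le2\theta^{-1}d_\xi(\rho)+o(1)\|f_\xi\|_\rho.
\end{equation}
Let $0<\lambda\le\theta/8$, and call a scale $\rho$ \emph{good} for $\xi\neq0$ if $d_\xi(\rho)\le\lambda\|f_\xi\|_\rho$. By \eqref{doubling} and \eqref{lindecay} with $\sigma=\lambda/4$, there is $R_\lambda\ge R_0$, independent of $\xi$, such that for good $\rho\geq R_\lambda$,
\[
\|f_\xi\|_{\theta\rho}\geq\tfrac12\|f_\xi\|_\rho,\qquad d_\xi(\theta\rho)\le\tfrac\lambda2\|f_\xi\|_\rho.
\]
So $\theta\rho$ is good as well.

Now fix any $\rho\geq R_\lambda$ and $\xi\ne0$, and choose an integer $p$ with $C_*\theta^{p/2}\le\lambda/4$. The sequence $s_i=\|f_\xi\|_{\theta^{-pi}\rho}$ is positive and bounded, so $s_{i+1}\le2s_i$ for infinitely many $i$. For a large such $i$, \eqref{lindecay} with $\theta^p$ in place of $\theta$ gives $d_\xi(\theta^{-pi}\rho)\le\frac\lambda2s_{i+1}\le\lambda s_i$. Descending from this good scale, we see that $\rho$ is good. This proves \eqref{almostlinear}.

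\emph{Step 3.} By \eqref{almostlinear} and \eqref{doubling}, $\|f_\xi\|_\rho\geq\theta^\delta\|f_\xi\|_{\theta\rho}$ for all large $\rho$, uniformly in $\xi$. Iteration gives (a).

For (b), John's theorem gives linear isomorphisms $A_j$ of $F$ with $|\zeta|\le\|f_{A_j\zeta}\|_{\rho_j}\le\sqrt n|\zeta|$. Apply \eqref{almostlinear} to the images of a basis. Along a subsequence, we obtain an injective linear map $B:F\to\R^{n+1}$ with $\|f_{A_j\zeta}-B\zeta\cdot X\|_{\rho_j}\to0$ for all $\zeta\in F$. Let $a\in E$ be a unit vector, with its sign chosen so that $a\cdot DU\le0$. For large $j$, the point $(\rho_ja,\rho_j\,a\cdot DU)$ lies in $\overline\M\cap P_{\rho_j}$, and every $f_\xi$ vanishes there. Hence $B\zeta\cdot a=0$. Thus $B$ maps $F$ into $F$, and therefore onto $F$.

If (c) fails, then by convexity $D_\xi\ub$ is bounded above on $\R^n$ for some $\xi\in F\setminus\{0\}$. So $f_\xi$ is bounded below. But \eqref{almostlinear} and (a) give $\inf f_\xi\le-\frac12\rho\|f_\xi\|_\rho\to-\infty$.
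\end{proof}

\section{Dynamical stability of entire convex translators}\label{sec:main}

In this section, we prove the following quantitative form of theorem \ref{main}.

\begin{theorem}\label{quant}
For each $R\geq1$, $l\in\mathbf N$ and $\delta>0$, there is $C=C(\ub,R,l,\delta)$ with the following property. Let $T\geq C$, $0<\eta\le1/C$ and $c\in\R$. Let $u$ be a solution of \eqref{mcf} with
\begin{equation}\label{hyp}
|u_0(x)-\ub(x)-c|\le\eta\big(\sqrt T+|x|+|\ub(x)-T|\big)\quad\text{for all }x\in\R^n.
\end{equation}
Then $u$ has a tip at time $T$, and every tip satisfies
\[
|\xi(T)|\le C\eta T^\delta,\qquad|h(T)-T-c|\le C\eta\sqrt T,\qquad\|u^T-\ub-t\|_{C^l(B_R\times[-R,0])}\le C\eta.
\]
\end{theorem}

We first explain how theorem \ref{main} follows.

\begin{proof}[Proof of theorem \ref{main}]
If $u_0-\ub=o(|x|)$, then \eqref{hyp} holds with $c=0$ and $\eta=\eta(T)\to0$. If $u_0-\ub=O(|x|^\gamma)$, it holds with $\eta=O(T^{-(1-\gamma)/2})$. Theorem \ref{quant} gives everything except the convergence for $t>0$. By \eqref{spheres}, the functions $u^T$ are locally uniformly bounded for $t\geq0$ as well. By the interior estimates, any sequence $u^{T_j}$ with $T_j\to\infty$ subconverges smoothly to an entire solution which equals $\ub+t$ for $t\le0$. Proposition \ref{barrier}, with $R=\infty$ and with $a,c,A_0,\eps$ all zero, shows that this solution equals $\ub+t$ for all $t$.
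\end{proof}

The proof of theorem \ref{quant} iterates the following lemma.

\begin{lemma}\label{improve}
There are $\theta\in(0,\frac18)$, $\eps_1>0$ and $R_1\geq R_0$ with the following property. Let $\rho\geq R_1$, $0<\eta\le\eps_1$, and $a\in E$ with $|a|\le\min(\eps_1,\eta\rho^{\kappa/2})$. Let $\M$ be a flow on $[-\rho^2,0]$ with $0\in M_0$ and $|W_a|\le\eta\rho$ on $\M\cap P_\rho$. Then there are $a'\in E$ and a point $Y\in M_0$, with horizontal part $\xi\in F$, such that
\[
|a'-a|\le C_*\eta,\qquad\|f_\xi\|_\rho\le2C_*\eta,\qquad|Y|\le2\eta\rho,
\]
and
\[
|W_{a'}(X-Y,t)|\le\tfrac12\eta\theta\rho\quad\text{on }\M\cap P_{\theta\rho}(Y).
\]
\end{lemma}

\begin{proof}
Fix $\theta$ with $C_*\theta^{1/2}\le\frac14$. Suppose there are counterexamples $\M^j$ with $\rho_j\to\infty$, $\eta_j\to0$ and $a_j\to0$. Let $w$ be a limit given by proposition \ref{compact}. Since $0\in M^j_0$, we have $w(0,0)=0$. By lemma \ref{caloric}, $|w-b\cdot X|\le C_*|X|^{3/2}$ with $|b|\le C_*$. Write $b=b_F+b_E\in F\oplus E$. By lemma \ref{fields}(b), along a subsequence there are $\xi_j\in F$ with
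\[
\|f_{\xi_j}-\eta_jb_F\cdot X\|_{\rho_j}=o(\eta_j).
\]
Then $\|f_{\xi_j}\|_{\rho_j}\le2C_*\eta_j$, and $|\xi_j|\le C\eta_j\rho_j^{1/4}$ by lemma \ref{fields}(a). In particular $|\xi_j|+|\xi_j|^2=o(\eta_j\rho_j)$.

Put $a'_j=a_j-\eta_jb_E$, and let $Y_j$ be the point of $M^j_0$ over $\xi_j$. If the point $X\in M^j_0$ over $s\xi_j$, $0\le s\le1$, lies in $\overline B_{\rho_j}$, then
\[
|X|\le|\xi_j|+|\ub(s\xi_j)|+|a_j||X|+\eta_j\rho_j,
\]
so $|X|\le2\eta_j\rho_j$. By continuity in $s$, we conclude that $|Y_j|\le2\eta_j\rho_j$.

Since $D^2U$ is bounded, there are constants $c_j$ with
\[
W_{a'_j}(X-Y_j,t)=W_{a_j}(X,t)-\eta_jb_E\cdot X-f_{\xi_j}(X)+c_j+O(|\xi_j|^2).
\]
Every point of $\M^j\cap P_{\rho_j/4}$ lies at vertical distance $o(\rho_j)$ from a point of $\overline\M\cap P_{\rho_j}$, and $f_{\xi_j}$ has the same value at both points. Therefore, uniformly on $\M^j\cap P_{\rho_j/4}$,
\[
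W_{a'_j}(X-Y_j,t)=W_{a_j}(X,t)-\eta_jb\cdot X+c_j+o(\eta_j\rho_j).
\]
At $(Y_j,0)$ the left hand side vanishes, and $W_{a_j}(Y_j,0)=o(\eta_j\rho_j)$ by proposition \ref{compact}. Hence $c_j=o(\eta_j\rho_j)$. Using proposition \ref{compact} once more,
\[
\limsup_{j\to\infty}\ \sup_{\M^j\cap P_{\theta\rho_j}(Y_j)}\frac{|W_{a'_j}(X-Y_j,t)|}{\eta_j\rho_j}\le C_*\theta^{3/2}\le\frac\theta4.
\]
So $\M^j$ is not a counterexample for large $j$.
\end{proof}

\begin{proposition}\label{iterate}
There is $\eps_2>0$ with the following property. Let $\rho\geq2$ and $0<\eta\le\eps_2$. Let $\M$ be a flow on $[-\rho^2,0]$ with $0\in M_0$ and $|U-t|\le\eta\rho$ on $\M\cap P_\rho$. Then there is $Y\in M_0$, with horizontal part $\xi\in F$, such that $|Y|\le8\eta\rho$ and $|\xi|\le C_\delta\eta\rho^\delta$ for every $\delta>0$. Moreover, for each $r\in[1,\rho/2]$ there is $Y_r\in F\times\R$ with
\begin{equation}\label{allscales}
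|Y_r-Y|\le C\eta r,\qquad|U(X-Y_r)-t|\le C\eta r\quad\text{on }\M\cap P_r(Y).
\end{equation}
\end{proposition}

\begin{proof}
Let $r_i=\theta^i\rho$. Let $p$ be the first index with $r_p<R_2$, where $R_2\geq R_1$ is so large that $C_*\sum_{i=1}^pr_i^{-\kappa/2}\le\frac14$. The sum is geometric, so $R_2$ is independent of $\rho$. Starting from $Y^0=0$, $a_0=0$, $\eta_0=\eta$, we construct $Y^i\in M_0\cap(F\times\R)$, $a_i\in E$ and $\eta_i$ for $i\le p$, with
\[
|W_{a_i}(X-Y^i,t)|\le\eta_ir_i\quad\text{on }\M\cap P_{r_i}(Y^i),\qquad|a_i|\le\eta_ir_i^{\kappa/2}.
\]
For $i<p$, lemma \ref{improve}, applied to $\M-Y^i$, produces $Y^{i+1}$ and $a_{i+1}$. We then set
\[
\eta_{i+1}=\tfrac12\eta_i+|a_{i+1}|r_{i+1}^{-\kappa/2}.
\]
To see that the lemma remains applicable, let $S_i=\eta_0+\dots+\eta_i$. Then $|a_{i+1}|\le C_*S_i$, and hence $S_{i+1}\le\eta+\frac12S_i+\frac14S_i$. By induction $S_i\le4\eta$ and $|a_i|\le4C_*\eta$. Both are at most $\eps_1$ if $\eps_2$ is small.

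Let $Y=Y^p$. Summing the increments gives $|Y-Y^i|\le8\eta r_i$, and lemma \ref{fields}(a) gives $|\xi|\le C_\delta\eta\rho^\delta$. Given $r\in[1,\rho/2]$, let $i\le p$ be the last index with $r_i\geq2r$. Then $r_i\le Cr$ and $P_r(Y)\subset P_{r_i}(Y^i)$. Since $\eta_i+|a_i|\le C\eta$, the point $Y_r=Y^i$ satisfies \eqref{allscales}.
\end{proof}

\begin{proof}[Proof of theorem \ref{quant}]
Let $X_0=(T+c)e_{n+1}$. At $X=(x,u_0(x))$ we have $|\ub(x)-T|\le|X-X_0|+|U(X)-c|$. So \eqref{hyp} implies $|U-c|\le4\eta(\sqrt T+|X-X_0|)$ on $M_0$. By proposition \ref{barrier},
\[
|U-t-c|\le C\eta(\sqrt T+|X-X_0|)\quad\text{on }M_t,\ 0\le t\le T.
\]
At $X_1=(0,u(0,T))\in M_T$, the left hand side equals $|X_1-X_0|$. Thus $|X_1-X_0|\le C\eta\sqrt T$. We translate $(X_1,T)$ to the origin of space-time and put $\rho=\sqrt T$. The translated flow satisfies $0\in M_0$ and
\begin{equation}\label{global}
|U-t|\le C\eta(\rho+|X|)\quad\text{on }M_t,\ -\rho^2\le t\le0.
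\end{equation}
Let $Y$ be given by proposition \ref{iterate}, and let $\tilde u$ be the graph function of $\M-Y$.

Since $|DU|\le C(1+|X|)$, \eqref{allscales} gives $|U(X-Y)-t|\le C\eta r^2$ on $\M\cap P_r(Y)$. Choose $r=r(R)$ so that the part of $\overline\M$ over $B_{4R}\times[-4R,0]$ lies in $P_{r/2}$. If $\eta$ is small and $T$ is large, then by continuity from the origin the graph of $\tilde u$ over this set stays in $P_r$. Hence $|\tilde u-\ub-t|\le C\eta r^2$ there. By the interior estimates, $\tilde u-\ub-t$ solves a uniformly parabolic linear equation with controlled smooth coefficients on a smaller set. Schauder estimates give
\begin{equation}\label{schauder}
\|\tilde u-\ub-t\|_{C^{l+1}(B_{2R}\times[-R,0])}\le C(\ub,R,l)\eta.
\end{equation}

It remains to compare $Y$ with the tips. Let $x\in F$ satisfy $z=\tilde u(x,0)\le0$, and put $r=\max(1,|x|+|z|)$. By \eqref{global}, the estimate \eqref{allscales} also holds at $t=0$ for $r>\rho/2$, with $Y_r=0$. By lemma \ref{fields}(c), $\ub\geq|\cdot|-C$ on $F$. Hence \eqref{allscales} gives $z\geq|x|-C-C\eta r$. For small $\eta$ it follows that $r\le C_1$, where $C_1$ depends only on $\ub$. So $\tilde u(\cdot,0)$ attains its minimum over $F$, and only at points with $|x|\le C_1$.

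We may assume $R\geq C_1$. At a minimum point $x$, the gradient of $\ub|_F$ is $O(\eta)$ by \eqref{schauder}. Lemma \ref{basic}(c) gives $|x|=O(\eta)$, and then $\tilde u(x,0)=O(\eta)$. Thus every tip lies within distance $O(\eta)$ of $Y$. The three estimates now follow from \eqref{schauder} and the bounds on $X_1$ and $Y$.
\end{proof}

\section{The vertical shift for bounded perturbations}\label{sec:phase}

In this section, we identify the shift with the value of a caloric function at the singular point of the cylinder, and then determine the initial value of that function.

\begin{proof}[Proof of theorem \ref{phase}]
By proposition \ref{barrier}, $|u-t-\ub|\le C_0$ for all $t$, and so $|h(T)-T|\le C_0$. By theorem \ref{main}, $\xi(T)\to0$, and so $u(\cdot,T)-h(T)\to\ub$. If $u_0-\ub\to c$ as $\ub\to\infty$, then \eqref{hyp} holds with $\eta=o(T^{-1/2})$, as one sees by treating $\{\ub\geq T/2\}$ and $\{\ub<T/2\}$ separately. In this case theorem \ref{quant} gives $h(T)-T\to c$.

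It suffices to prove \eqref{formula} along a subsequence of any sequence $T_j\to\infty$. Translate $(T_je_{n+1},T_j)$ to the origin and rescale by $\rho_j=\sqrt{T_j-s}$, so that $M_s$ becomes the slice $t=-1$. We use the notation of section \ref{sec:blow}, and let $w_j$ be the function $u-t-\ub$ carried over to the rescaled flow. By proposition \ref{compact} and a diagonal argument, $w_j$ subconverges to a bounded caloric function $w$ on $\Sigma_t$, $-1<t<0$, and $h(T_j)-T_j\to w(0,0)$. The spherical mean of $w$ is a bounded solution of the Euclidean heat equation. Therefore
\begin{equation}\label{mean}
w(0,0)=\int_{\Sigma_t}w\,e^{|X|^2/4t}\Big/\int_{\Sigma_t}e^{|X|^2/4t}\qquad(-1<t<0).
\end{equation}
Below, $0\le\zeta\in C_c^\infty(\R^{n+1})$, and constants may depend on $\zeta$, $s$ and $u$.

\emph{Step 1: $\limsup\int\zeta\,d\mu^j_{-1}\le\int_{\Sigma_{-1}}\zeta$.} On the relevant region $\vb\geq c_0\rho_j$. If $s=0$, then also $|D(u_0-\ub)|=o(\rho_j)$ there. So the ratio of the two area elements tends to $1$, and the claim follows.

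If $s>0$, we repeat steps 1 and 2 of lemma \ref{multone}, with $\mm_j$ now defined by integrating the rescaled area measures over the \emph{original} time in $(s/2,2s)$. Step 1 is unchanged, and \eqref{area} holds with $\eps_j=C_0/\rho_j$. Formula \eqref{evol} now gives $\int_{O\times I}H^2d\mm_j\le C\rho_j^2\,\mm_j(O'\times I')$. The factor $\rho_j^2$ is cancelled by $\eps_j^2$, so \eqref{boot} holds again. Hence the claimed bound holds on average over original times in $(3s/4,s)$. By \eqref{evol}, the integral of $\zeta$ increases by at most $O(\rho_j^{-2})$ on this interval. So the bound holds at time $s$.

\emph{Step 2: the slice $t=-1$.} Write this slice as the graph of $g+w_j/\rho_j$, with area element $v$, where $g$ describes the rescaled translator. Put $\phi(x)=\zeta(x,g(x))$. By convexity of the area integrand,
\[
\mathcal E=v-\vb-\rho_j^{-1}Dw_j\cdot Dg/\vb\geq0.
\]
Since $\int|\dv(\phi Dg/\vb)|dx\le C$, integration by parts gives
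\[
\int\phi\,w_j^k\,(v-\vb)\,dx=\int\phi\,w_j^k\,\mathcal E\,dx+O(\rho_j^{-1})\qquad(k=0,1).
\]
By step 1 and the case $k=0$, we get $\int\phi\mathcal E\,dx\to0$. Consequently $\mu^j_{-1}$ converges to $\mathcal H^n|_{\Sigma_{-1}}$. Regarding $w_j$ as a function of $x$, the case $k=1$ gives
\begin{equation}\label{transfer}
\int\zeta w_j\,d\mu^j_{-1}-\int\zeta w_j\,d\overline\mu^j_{-1}\to0.
\end{equation}

\emph{Step 3: continuity at $t=-1$.} For each $j$, the measures $\mu^j_t$ are weakly continuous at $t=-1$. This needs an argument only if $s=0$. Dilate the original flow by $t^{-1/2}$, $t\to0$, about a convergent sequence of points of $M_0$. By \eqref{spheres} and the interior estimates, we obtain a smooth limit within distance $\sqrt{2nt}$ of the tangent plane. Comparison with large spheres shows that the limit is this plane. So $Du$ is continuous up to the initial time.

By step 2 and \eqref{evol} with test functions $(R^2-|X|^2-2nt)_+^3$, the measures $\mu^j_t$ are locally uniformly bounded. They converge to the area measure of the cylinder at $t=-1$ and at $t=-1+\sigma$, for $0<\sigma\le\frac12$. Hence \eqref{evol} gives
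\[
\limsup_{j\to\infty}\int_{-1}^{-1+\sigma}\!\!\int\zeta^2H^2\,d\mu^j_t\,dt\le C\sigma.
\]
By \eqref{Weq}, $|(\partial_t-\Delta)w_j|\le C|\nabla w_j|$ on the support of $\zeta$ for $t\le-\frac12$. Thus $(\partial_t-\Delta)w_j^2\le C-|\nabla w_j|^2$, and testing with $\zeta^2$ gives $\int_{-1}^{-1/2}\int\zeta^2|\nabla w_j|^2\le C$. Moreover,
\[
\Big|\frac d{dt}\int\zeta^2w_j\,d\mu^j_t\Big|\le C+C\int\big(\zeta|\nabla w_j|+\zeta^2H^2\big)d\mu^j_t.
\]
Integrating over $[-1,-1+\sigma]$ and using \eqref{transfer}, we obtain
\[
\limsup_{j\to\infty}\Big|\int_{\Sigma_{-1+\sigma}}\zeta^2w-\int\zeta^2w_j\,d\overline\mu^j_{-1}\Big|\le C\sqrt\sigma.
\]
Let $\sigma\to0$, and then let $\zeta^2$ increase to $e^{-|X|^2/4}$. The tails are uniformly small, since convex hypersurfaces have uniformly bounded area ratios. By \eqref{mean}, $\langle u(\cdot,s)-s-\ub\rangle_{T_j-s}\to w(0,0)$. Replacing $T_j-s$ by $T_j$ changes the average by $o(1)$, which proves \eqref{formula}.
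\end{proof}

\section{Sharpness}\label{sec:sharp}

In this section, we construct the examples. In both of them, theorem \ref{quant} determines the position of the tip accurately enough.

\begin{proof}[Proof of theorem \ref{sharp}]
Fix a smooth $\vartheta:\R\to[0,1]$ with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$.

(i) Let $C_2\ge1$ be the constant of theorem \ref{quant} for $R=l=\delta=1$, and let $\Lambda=4C_2$. For small $\alpha>0$, set
\[
\varphi(s)=\alpha\,\vartheta(s)\,s^{\gamma/2}\sin(\sqrt s/\Lambda),\qquad u_0=\ub+\varphi(\ub).
\]
Since $\ub\le C|x|^2$ on $\{\ub\geq1\}$, we have $|u_0-\ub|\le C\alpha|x|^\gamma\le\eps|x|^\gamma$. Also $|\varphi'|+|\varphi''|\le C\alpha$. With $p=1+\varphi'(\ub)$, the right hand side of \eqref{mcf} at $u_0$ equals
\[
p\Big(\tr D^2\ub-\frac{p^2D^2\ub(D\ub,D\ub)}{1+p^2|D\ub|^2}\Big)+\frac{\varphi''(\ub)|D\ub|^2}{1+p^2|D\ub|^2}=1+O(\alpha),
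\]
because $D^2\ub$ is bounded. So the graph of $u_0$ is mean convex.

Let $\eta=\alpha\Lambda^{-1}T^{(\gamma-1)/2}$. For large $T$, we have $|\varphi'|\le\eta$ on $[T/2,\infty)$, and $|\varphi(s)-\varphi(T)|\le2\alpha T^{\gamma/2}\le\eta T/2$ for $s\le T/2$. Thus \eqref{hyp} holds with $c=\varphi(T)$. Hence tips exist, and
\[
|h(T)-T-\varphi(T)|\le\tfrac14\alpha T^{\gamma/2}.
\]
In particular $h(T)-T$ has no limit. Let $T_1<T_2$ be the integers nearest to a large maximum point of $\sin(\sqrt s/\Lambda)$ and to the next minimum point. Then $T_2-T_1\le C\sqrt{T_1}$, while $h(T)-T$ decreases by at least $\alpha T_1^{\gamma/2}$ from $T_1$ to $T_2$. So for some integer $T\in(T_1,T_2]$,
\[
u^T(0,-1)+1\geq h(T-1)-h(T)+1\geq c_0\alpha T^{(\gamma-1)/2}.
\]

(ii) Here $F=\R^n$, and the axis of the cylinder contains a horizontal unit vector $e$. By lemma \ref{basic}(b), $D_e\ub=o(|x|)$. Hence $g_i(x)=\ub(x-ie)-\ub(x-(i-1)e)$ is $o(|x|)$ for each $i\ge1$. We set
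\[
u_0=\ub+\sum_{i\geq1}\vartheta(|x|/L_i)\,g_i,
\]
choosing $\sigma_1=1$ and then $L_i$, $T_i$, $\sigma_{i+1}$ inductively. First take $L_i\geq i$ with $|g_i|\le\sigma_i|x|$ for $|x|\geq L_i$. Next take $T_i\geq i^2$ so large that
\[
\sum_{l\le i}\big(1-\vartheta(|x|/L_l)\big)|g_l(x)|\le T_i^{-1/2}|\ub(x-ie)-T_i|\quad\text{on }\R^n.
\]
This is possible because the left hand side has compact support. Finally put $\sigma_{i+1}=\frac12\min(\sigma_i,T_i^{-1/2})$.

The terms of $u_0$ with index greater than $i$ add up to at most $T_i^{-1/2}|x|$ in absolute value. Hence $u_0-\ub=o(|x|)$. Moreover, $u_0(\cdot+ie)$ satisfies \eqref{hyp} with $T=T_i$, $c=0$ and $\eta=T_i^{-1/2}$. Theorem \ref{quant} gives $|\xi(T_i)-ie|\le CT_i^{-1/4}$.
\end{proof}

\begin{remark}\label{slab}
Entireness cannot be dropped, even for bounded convex perturbations. Let $n\geq3$, and let $\ub$ be a convex translator over $\R^{n-1}\times(-b,b)$ which is rotationally symmetric in $\R^{n-1}$, with asymptotic slope $\lambda\in(0,\infty)$ in those directions \cite{BLT}. For $p\in\R^{n-1}$, put $\ub_{p,c}=\ub(\cdot+p)+\lambda c$. By convexity, $\ub_{p,c}\geq\ub_{p',c'}$ if and only if $c-c'\geq|p-p'|$. Hence
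\[
u_0:=\max(\ub_{e_1,0},\ub_{-e_1,0})\le\min(\ub_{0,1},\ub_{e_2,\sqrt2}),
\]
and $u_0$ is convex with $|u_0-\ub|\le\lambda$. Convex flows are limits of compact convex flows from the inside \cite[Section 3]{BLL}, so they preserve inclusions. For the convex flow $u$ starting from $u_0$, the function $u-t$ therefore stays between these two bounds. No translate of $\ub$ lies between them. Indeed, $c\geq|p\pm e_1|$ and $1-c\geq|p|$ force $(p,c)=(0,1)$, whereas $\sqrt2-1<|e_2|$. So $u-t$ does not subconverge to any translate of $\ub$.
\end{remark}

\end{document}
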